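\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large-amplitude dispersive shocks in QHD]{Spectral stability and instability of large-amplitude dispersive shocks in quantum hydrodynamics with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
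Viscous-dispersive shock profiles of the one-dimensional quantum hydrodynamics system with linear viscosity and pressure $\rho^\gamma$ are studied without any smallness assumption. For $1\le\gamma\le2$ it is shown that a monotone profile of arbitrary amplitude is spectrally stable if and only if its end states are subsonic or sonic. The proof is an energy estimate for the adjoint spectral problem. It is also shown that subsonic end states do not guarantee stability in general: for every sufficiently large $\gamma$ there is an oscillatory profile with subsonic end states and an unstable eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns shock profiles of the quantum hydrodynamics (QHD) system with linear viscosity,
\begin{equation}\label{QHD}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+p(\rho)\Big)_x=\mu m_{xx}+k^2\rho\Big(\dfrac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x .
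\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the momentum $m=\rho u$. The pressure is $p(\rho)=\rho^\gamma$ with $\gamma\ge1$, the sound speed is $c=\sqrt{p'(\rho)}$, and $\mu,k>0$ are constants. For $\mu=0$ this is Madelung's form \cite{Ma} of a defocusing Schr\"odinger equation. The exponents $\gamma=1$ and $\gamma=2$ occur in isothermal semiconductor models and in the Gross--Pitaevskii theory of condensates, respectively.

Lattanzio, Marcati and Zhelyazov \cite{LMZa,LMZb} constructed shock profiles for \eqref{QHD} and proved that the essential spectrum is stable when the end states satisfy $|u|\le c$. Their Evans function computations indicate stability of the point spectrum, also for an oscillatory profile. Existence without restrictions on $\mu$ and $k$ is treated in \cite{Zh}, and constant states in \cite{PZ}. The result closest to ours is due to Folino, Plaza and Zhelyazov \cite{FPZ}. They proved spectral stability of sufficiently weak shocks with speed $0<s<\min\{2,\frac{\gamma+1}2\}\,c_-$, where $c_-$ is the sound speed behind the shock. They conjectured that the restriction involving $\frac{\gamma+1}2$ is unnecessary, and left larger amplitudes as an open problem.

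The stability theorems for related Korteweg systems in \cite{Hu,FPZ2,FLP,HKKL,EKK} also assume small amplitude. Large shocks have been treated for Navier--Stokes equations without dispersion \cite{MN,VY}, and oscillatory ones for the scalar KdV--Burgers equation \cite{CEKS}.

Our purpose is to examine whether the condition $|u|\le c$ at the end states decides stability at all amplitudes. We give two answers.
\begin{itemize}
\item For $1\le\gamma\le2$, a monotone profile is spectrally stable \emph{if and only if} $|u|\le c$ at both end states (Theorem \ref{thm:main}). Nothing else is assumed about the amplitude, the speed, $\mu$ or $k$. For every $\gamma\ge1$, the same estimate covers weak shocks with $0<s<2c_-$.
\item The criterion is false for general profiles. For each large $\gamma$, some oscillatory profile with strictly subsonic end states has an unstable eigenvalue (Theorem \ref{thm:unstable}).
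\end{itemize}

Unlike \cite{FPZ}, we estimate the adjoint equation, for which the density of the profile is a convenient weight. Our multiplier mixes analogues of the symmetrizer of \cite{MN} and of the effective velocity used in \cite{VY}. The instability comes from the near-vacuum points of an oscillatory profile. We detect it by a normal family argument modeled on Sokal's approach \cite{So} to the Beraha--Kahane--Weiss theorem.

Section \ref{sec:structure} collects pointwise bounds for the profiles, and Section \ref{sec:spectral} reduces the spectral problem to a scalar equation. Stability is proved in Section \ref{sec:energy} and instability in Section \ref{sec:unstable}. The last section lists what remains open.

\subsection*{On notation}
For $X,Y\in\C$ we write $\ip XY=\Re(X\bar Y)$. The positive part of $x$ is $[x]_+$, and $\HH=\{\Re\lambda>0\}$. Integrals without limits are over $\R$.

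\section{Structure of large-amplitude dispersive shocks}\label{sec:structure}

A profile is a solution $(\rho,m)=(P,J)(y)$, $y=x-st$, with limits $(P^\pm,J^\pm)$ as $y\to\pm\infty$. Integration gives $J=sP-A$, with $A$ constant, and
\begin{equation}\label{profile}
\frac{k^2}2P(\log P)_{yy}+\mu sP_y=f(P):=p(P)-p(P^+)+A^2\Big(\frac1P-\frac1{P^+}\Big).
\end{equation}
The Rankine--Hugoniot conditions amount to $f(P^-)=0$. As in \cite{FPZ}, we consider Lax 2-shocks with
\[
s>0,\qquad A>0,\qquad P^->P^+>0 .
\]
Their mirror images are obtained from $(x,m)\mapsto(-x,-m)$. Along the profile we set
\[
a=\frac AP,\qquad c=\sqrt{p'(P)},\qquad u=s-a,\qquad h=c^2-u^2,
\]
with limits $a_\pm,c_\pm,u_\pm,h_\pm$. The function $f$ is strictly convex, and
\[
f_P=c^2-a^2=h+s^2-2as,\qquad g:=-f_P(P^+)=a_+^2-c_+^2>0 .
\]

The profile always exists and is unique up to translation (cf.\ \cite{Zh}). Indeed, the energy
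\begin{equation}\label{mech}
\frac{k^2}4(\log P)_y^2+\int_P^{P^-}\frac{f(\rho)}{\rho^2}\,d\rho
\end{equation}
has derivative $-\mu s(\log P)_y^2$. On the decreasing branch of the unstable manifold of the saddle $P^-$ this energy is negative, so the orbit stays in a compact set, satisfies $P<P^-$, and tends to $P^+$. On the other branch $P$ never stops increasing.

\subsection{Monotonicity}
Until the end of Section \ref{sec:energy}, primes on functions of space denote derivatives in $z=-y/(\mu s)$. Thus $P$ goes from $P^+$ to $P^-$ as $z$ increases. Put
\[
K=\frac{k^2}{2\mu^2s^2},\quad q=\frac{P'}P,\quad q_0=-\frac{f(P)}P,\quad \nu=\frac{q'}q,\quad \tau=\frac{P^+}P,\quad \delta=1-\tau .
\]
Then \eqref{profile} gives
\begin{equation}\label{ode}
Kq'=q-q_0,\qquad q_0'=-q(f_P+q_0),\qquad K\nu'=\nu(1-K\nu)+f_P+q_0 .
\end{equation}

\begin{lemma}\label{lem:mono}
The profile is monotone if and only if $4Kg\le1$, that is,
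\begin{equation}\label{mono}
\mu^2s^2\ge2k^2(a_+^2-c_+^2).
\end{equation}
In that case $0<q<2q_0$, $K\nu<\frac12$, $P''<P'^2/(P-P^+)$, and
\begin{equation}\label{nu}
-\sup_{[z,\infty)}(f_P+q_0)\le\nu(z)\le2\sup_{[z,\infty)}[-f_P-q_0]_+ .
\end{equation}
\end{lemma}

\begin{proof}
If $4Kg>1$, then $P^+$ is a focus, as noted in \cite{LMZa}. Let $4Kg\le1$, and let $(z_0,\infty)$ be the maximal half-line on which $q>0$ and $P>P^+$. There $f_P+q_0>-g$, so $\nu'>0$ wherever $K\nu=\frac12$. Since $\nu$ has a negative limit at the saddle $z=+\infty$, we get $K\nu<\frac12$, that is, $q<2q_0$. The first inequality prevents $q$ from vanishing at a finite $z_0$, and the second then prevents $P(z_0)=P^+$. Hence $z_0=-\infty$.

If the upper bound in \eqref{nu} failed at $z$, then by \eqref{ode} $\nu$ would be positive and increasing on $[z,\infty)$. If the lower bound failed, $\nu$ would tend to $-\infty$. Both are impossible.

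Finally, $\vartheta=P'/(P-P^+)$ satisfies $K\vartheta'=\vartheta-K\tau\vartheta^2+f/(P-P^+)$. Since $\tau$ decreases and $f/(P-P^+)$ increases, $\vartheta''>0$ at every critical point. As $\vartheta>0$ and $\vartheta(+\infty)=0$, there is no critical point. So $\vartheta'<0$, which is the bound on $P''$.
\end{proof}

\subsection{Subsonicity}
For the rest of this section we assume that the profile is monotone and that $|u_\pm|\le c_\pm$. In particular,
\begin{equation}\label{sub}
0<a_+-c_+\le s\le a_-+c_- .
\end{equation}

\begin{lemma}\label{lem:q}
For every $\gamma\ge1$,
\begin{gather}
q_0\le\delta(g-a_+^2\delta),\qquad q\le\frac{g^2}{4a_+^2},\qquad Kq\le\frac g{16a_+^2}\le\frac1{16},\label{q1}\\
q_0\le s^2\tau,\qquad q<s^2\tau,\label{q2}\\
h\ge2\delta s(a-s)\quad\text{wherever } s\le a.\label{h1}
\end{gather}
\end{lemma}

\begin{proof}
Convexity of $p$ gives $q_0\le\delta(a_+^2\tau-c_+^2)=\delta(g-a_+^2\delta)$. At the maximum of $q$ we have $q=q_0$, and \eqref{q1} follows. Next,
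\[
-f/P^+=q_0/\tau\le a_+^2+c_+^2-a_+^2\tau-c_+^2/\tau\le(a_+-c_+)^2\le s^2 .
\]
At the maximum of $P'$ we have $q'=-q^2<0$, hence $P'<-f$. This proves \eqref{q2}. If $s\le a$, then
\[
h\ge(a_+-s)^2-(a-s)^2\ge2(a_+-a)(a-s),
\]
and $a_+-a=\delta a_+\ge\delta s$.
\end{proof}

The flow inside the profile may be supersonic even though the end states are not. The next lemma limits this effect.

\begin{lemma}\label{lem:h}
If $1\le\gamma\le2$, then $a_-\ge c_-/3$ and
\begin{equation}\label{H1}
s\le4a,\qquad h\ge-\tfrac38q_0,\qquad h\ge0\ \text{ wherever } P\le\tfrac{11}5P^+ .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities are homogeneous, so we use units in which $P^-=c_-=1$. Let $M=a_-<1$ and $r=1/P^+$. Then $a=M/P$ and $P\le c^2=P^{\gamma-1}\le1$. If $\Gamma(P)$ denotes the mean of $\rho^{\gamma-1}$ over $[P,1]$, then
\begin{equation}\label{Gamma}
q_0=\frac{1-P}P(\Gamma-aM),\qquad \frac{1+P}2\le\Gamma\le1,\qquad \Gamma(P^+)=a_+M=M^2r .
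\end{equation}
Hence $M^2\ge(r+1)/(2r^2)$, which exceeds $\frac19$ if $r\le\frac{16}3$.

Let $r\ge\frac{16}3$. We have $M^2(r-1)=(1-r^{-\gamma})/\gamma$, while \eqref{sub} gives $M(r-1)\le1+r^{(1-\gamma)/2}$. Therefore
\[
M\ge\frac{1-r^{-\gamma}}{\gamma(1+r^{(1-\gamma)/2})}.
\]
The right side increases with $r$, so it suffices to check $3(1-r^{-\gamma})-\gamma\ge\gamma r^{(1-\gamma)/2}$ at $r=\frac{16}3$. Both sides are concave in $\gamma\in[1,2]$. The left side exceeds $1.43$ at $\gamma=1$ and $0.89$ at $\gamma=2$. The tangent to the right side at $\gamma=2$ is below $1.16$ and $0.87$ at these points. Thus $M\ge\frac13$, and $s\le s_*:=1+M\le4M\le4a$.

By \eqref{h1}, it remains to consider $a\le s$. There, using $a-M=a(1-P)$,
\[
h\ge h_*:=c^2-(s_*-a)^2\ge(1-P)\big(a(2+M-a)-1\big).
\]
The last factor is concave in $a$ and positive at $a=\frac47$ and at $a=s_*$. For $\frac13\le a\le\frac47$ we use $q_0\ge(1-P)(1-a^2)$ and $\frac73a-\frac{11}8a^2-\frac58\ge0$. We obtain
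\begin{equation}\label{hstar}
h_*\ge-\tfrac38q_0\quad\text{if } a\le s,\qquad h\ge0\quad\text{if } a\ge\tfrac47 .
\end{equation}
Finally, if $\tau\ge\frac5{11}$, then $a^2=M^2r^2\tau^2\ge\frac12\tau(1+\tau)\ge\frac{40}{121}>\frac{16}{49}$.
\end{proof}

\subsection{Two auxiliary functions}
The functions $W$ and $D$ defined next will be coefficients in the energy identity. Let
\begin{gather*}
b=s(4a-s),\qquad l=\tfrac72[q-q_0]_+,\qquad V=f_P-K(2q'+q^2),\qquad W=V',\\
D_0=b+2f_P+q-7Kq'+Kq\big(2b+\tfrac32s^2-q\big),\qquad D=D_0+2K(l'+ql-l^2).
\end{gather*}
The function $l$ is Lipschitz, and we take $l'=0$ on $\{l=0\}$. Note that $b+2f_P=s^2+2h$.

\begin{lemma}\label{lem:D}
Assume \eqref{H1}. Let $E=6Kqs(a-s)$ where $q>q_0$ and $s<a$, and $E=0$ elsewhere. Then
\begin{equation}\label{Dlow}
D\ge s^2+2h+\max\{q,q_0\}-E .
\end{equation}
Moreover, $D-s^2\ge q/4$ everywhere, and $D-s^2\ge q$ wherever $h\ge0$.
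\end{lemma}

\begin{proof}
Where $q\le q_0$, the bounds $b\ge0$ and $q\le s^2$ give $D\ge s^2+2h+q+7(q_0-q)$. Where $q>q_0$, we have $l'=\frac72(q'+q(f_P+q_0))$ and $l\le\frac74q$. Hence
\begin{align*}
D&\ge s^2+2h+q+Kq\big(8as-\tfrac12s^2+7f_P-\tfrac18q\big)\\
&\ge s^2+2h+q+Kq\big(7h+6s(s-a)\big).
\end{align*}
If $s\ge a$, the last bracket is at least $(s-a)(7a-s)\ge0$. If $s<a$, then $h\ge0$. This proves \eqref{Dlow}. Since $Kq\le2Kq_0\le\delta/2$, inequality \eqref{h1} gives $E\le\frac32h$ wherever $E\neq0$. The remaining claims now follow from \eqref{H1}.
\end{proof}

To study $W$, put $G=Pf_{PP}=(\gamma-1)c^2+2a^2$ and $Y=\nu+q+f_P$. By \eqref{ode}, $KY'=Y-K\nu^2+KqG$. As $Y$ is bounded, we find
\begin{equation}\label{WY}
W=q(G-2Y),\qquad Y(z)=\int_0^\infty e^{-t/K}(\nu^2-qG)(z+t)\,dt .
\end{equation}

\begin{lemma}\label{lem:W}
If $1\le\gamma\le2$, then
\begin{equation}\label{H2}
0\le2W\le bD .
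\end{equation}
\end{lemma}

\begin{proof}
We keep the units of Lemma \ref{lem:h}. By \eqref{Gamma},
\begin{equation}\label{q3}
q_0\le(a-M)(M^{-1}-a)\le\tfrac{10}3a-1-a^2\le\tfrac{16}9a^2 .
\end{equation}
The first inequality gives $-a^2\le f_P+q_0\le a(M^{-1}-M)$. Also by \eqref{Gamma}, $P^+\ge M^2$, and so $a_+\ge\frac12(M^{-1}+M)$. Therefore
\[
g\ge a_+^2-\Gamma(P^+)=a_+(a_+-M)\ge\tfrac14(M^{-1}-M)^2 .
\]
Now apply \eqref{nu}, recalling that $a$ decreases. If $\nu\ge0$, then $K\nu^2\le\nu/2\le a^2$. If $\nu<0$, then $K\nu^2\le\nu^2/(4g)\le a^2$. Together with \eqref{WY} and $Kq\le\frac1{16}$, this yields $-\frac1{16}(1+2a^2)\le Y\le a^2$. Thus
\begin{equation}\label{Wup}
0\le W\le q\big(G+\tfrac14a^2+\tfrac18\big).
\end{equation}
Since $ac^2\ge M\ge\frac13$, we have $\max\{a,c\}\ge\frac23$. We prove $2W\le bD$ pointwise, in four cases.

Suppose first that $c\ge a$. Then $\nu\le0$ by \eqref{nu}, so $q\le q_0$ and
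\[
D\ge b+2f_P+q_0,\qquad W\le q_0\big(c^2+\tfrac94a^2+\tfrac18\big)\le q_0\big(\tfrac{32}9a^2+2f_P\big).
\]

\emph{Case 1: $c\ge a$ and $s\le\frac83a$.} Let $s_0=\min\{s,\frac43a\}$. Then $q_0\le s_0^2$ by \eqref{q2} and \eqref{q3}, and $b\ge\frac83as_0\ge2s_0^2$. Hence
\[
bD\ge b^2+2bf_P\ge q_0\big(\tfrac{64}9a^2+4f_P\big)\ge2W .
\]

\emph{Case 2: $c\ge a$ and $s>\frac83a$.} Here $b\ge s_*(4a-s_*)\ge4s_*(a-M)$, whereas $q_0\le(a-M)(M^{-1}-M)\le2s_*(a-M)$. So $b\ge2q_0$. Moreover, $D\ge s_*^2+2h_*+q_0\ge s_*^2$ by \eqref{hstar}. Since $s_*\ge\frac43$, we conclude with
\[
W/q_0\le\tfrac98+\tfrac{81}{256}s_*^2\le s_*^2 .
\]

Suppose now that $c<a$. By \eqref{Wup}, \eqref{WY} and $1/K\ge4g$,
\begin{equation}\label{Wtwo}
W\le\begin{cases}q(G+a^2)&\text{if } q\le q_0,\\ q(G-2f_P)-8g(q-q_0)&\text{if } q>q_0.\end{cases}
\end{equation}
In particular, $W\le4a^2q$.

\emph{Case 3: $c<a\le s$.} Since $s\le2\le3a$, we have $b\ge3a^2$, and $h\ge0$ by \eqref{hstar}. Both $X=a_+-c_+$ and $c_+$ are at most $s$. By \eqref{q1},
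\[
\sqrt q\le\frac{X(X+2c_+)}{2(X+c_+)}\le\frac34s,
\]
because the middle expression increases in $X$ and in $c_+$. Hence $bD\ge3a^2(s^2+q)\ge\frac{25}3a^2q\ge2W$.

\emph{Case 4: $c<a$ and $s<a$.} We change units so that $a_+=1$. Then $a=\tau$ and $g=2s-s^2-h_+$. Also $\delta<\frac12$, because $2\tau>s+c_+\ge1$. Since
\[
b-2(g-\delta)=(s-2\delta)^2+2\delta(1-2\delta)+2h_+\ge0,
\]
\eqref{q1} gives $b\ge2q_0/\delta$. It therefore suffices to show that
\[
Z:=s^2+2h-E-\delta W/q_0\ge0 .
\]
Let $\chi=(\gamma-1)c^2$. Then $c^2-c_+^2=c^2(1-\tau^{\gamma-1})\ge\delta\chi$, and so
\[
h\ge\delta\chi+h_++\delta(2-\delta-2s).
\]
If $q\le q_0$, then \eqref{Wtwo} gives $Z\ge(s-2\delta)^2+\delta(1-3\delta^2)\ge0$. Otherwise $\theta=q/q_0\in(1,2)$, $Kq\le\theta\delta/4$, and
\[
E+\delta W/q_0\le\delta\Big[\theta\big(\chi+4\tau^2-2+2g+\tfrac32s(\tau-s)\big)-8g(\theta-1)\Big].
\]
The resulting lower bound for $Z$ is affine in $\theta$. At $\theta=2$ it equals
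\[
s^2+2h_+(1-2\delta)+\delta\big(14\delta-8\delta^2+s(4-s-3\tau)\big)\ge0 .
\]
At $\theta=1$ it is at least
\[
\big(1+\tfrac72\delta\big)s^2-\tfrac12\delta(19-3\delta)s+\delta(2+6\delta-4\delta^2).
\]
This quadratic in $s$ has discriminant
\[
-\tfrac\delta4(32-153\delta+386\delta^2-233\delta^3)\le-\tfrac\delta4(32-153\delta+269\delta^2)<0,
\]
so it is positive.
\end{proof}

\section{The spectral stability problem}\label{sec:spectral}

In this section the profile need not be monotone. Let $\cL$ be the linearization of \eqref{QHD} about it in the moving frame, acting in $L^2(\R)\times L^2(\R)$ with its maximal domain. In terms of $\phi=\tilde m-s\tilde\rho$, the equation $(\lambda-\cL)(\tilde\rho,\tilde m)=(F_1,F_2)$ reads
\[
\lambda\tilde\rho+\phi_y=F_1,\qquad \lambda\phi-2(a\phi)_y-\mu\phi_{yy}-(\cM\tilde\rho)_y=F_2-sF_1,
\]
where
\[
\cM=\frac{k^2}2\Big(\partial_y^2-2\frac{P_y}P\partial_y+\frac{P_y^2}{P^2}\Big)+\mu s\partial_y-f_P .
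\]

\begin{definition}
The profile is \emph{spectrally stable} if $\sigma(\cL)\subset\{\Re\lambda<0\}\cup\{0\}$.
\end{definition}

For $\lambda\ne0$ we eliminate $\tilde\rho$ and obtain $\cT(\lambda)\phi=\lambda(F_2-sF_1)+(\cM F_1)_y$, with
\[
\cT(\lambda)\phi=\lambda^2\phi-2\lambda(a\phi)_y-\mu\lambda\phi_{yy}+(\cM\phi_y)_y .
\]
A nonzero element of the kernel of $\cT(\lambda):H^4\to L^2$ gives an eigenfunction of $\cL$. If this operator is invertible, then by elliptic regularity so is $\cT(\lambda):H^1\to H^{-3}$, and hence $\lambda\notin\sigma(\cL)$. The same reduction applies to $\cL$ acting in $H^1\times L^2$ with domain $H^3\times H^2$, so our theorems hold in that setting too.

\subsection{Stability of the essential spectrum}
The following facts are known \cite{LMZa,PZ}; we include the short proof.

\begin{lemma}\label{lem:ess}
If $|u_+|>c_+$ or $|u_-|>c_-$, then $\sigma(\cL)$ meets $\HH$. If $|u_\pm|\le c_\pm$, $\Re\lambda\ge0$ and $\lambda\ne0$, then each limiting equation of $\cT(\lambda)\phi=0$ has two characteristic roots in each open half plane, and $\cT(\lambda)$ is Fredholm of index zero.
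\end{lemma}

\begin{proof}
With $\ell=\lambda-is\xi$, the symbol of $\cT(\lambda)$ at an end state is
\[
\ell^2+(\mu\xi^2+2iu\xi)\ell+h\xi^2+\tfrac12k^2\xi^4 .
\]
Its zeros with $\xi\in\R$ belong to $\sigma(\cL)$, by Weyl's criterion. For small $\xi$ they satisfy $\Re\lambda=-\frac\mu2(1\pm u/c)\xi^2+O(\xi^3)$, which proves the first claim.

If $h\ge0$ and $\xi\ne0$, then $\ell\ne0$ at a zero. Dividing by $\ell$ and taking real parts gives $\Re\lambda<0$. So there are no imaginary characteristic roots for the stated $\lambda$. For large real $\lambda$ the symbol has positive real part, so the roots split evenly. By connectedness they always do. The Fredholm property follows \cite{KP}.
\end{proof}

\subsection{The point spectrum and the adjoint equation}
Let $|u_\pm|\le c_\pm$, and let $\lambda\in\sigma(\cL)\setminus\{0\}$ with $\Re\lambda\ge0$. By Lemma \ref{lem:ess}, the transpose of $\cT(\lambda)$ annihilates a nonzero $\psi\in L^2$, which then lies in every $H^j$. Pass to the variable $z$, write $\lambda$ for $\mu s\lambda$, and set $w=\lambda\psi$, $v=\psi'$. We obtain
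\begin{equation}\label{adj}
w'=\lambda v,\qquad \lambda w-2aw'-s^{-1}w''+\cA v=0,
\end{equation}
where
\[
\cA v=(\cM^\top v)'=Kv'''+(1+2Kq)v''+(2Kq'-V)v'-Wv .
\]
Translation invariance gives $\cM P'=0$. Hence the transpose $\cA^\top$ annihilates every affine function of $P$. Correspondingly, $P\cA v$ is a derivative:
\begin{equation}\label{div}
P\cA v=\big(K(Pv')'+Pv'-P\Lambda v\big)',\qquad \Lambda=f_P+q_0-2Kq' .
\end{equation}

\section{Energy estimates}\label{sec:energy}

\begin{lemma}[energy estimate]\label{lem:energy}
Let $\gamma\ge1$. A monotone profile which satisfies $|u_\pm|\le c_\pm$, \eqref{H1} and \eqref{H2} is spectrally stable.
\end{lemma}

\begin{proof}
Let $(w,v)$ be as in \eqref{adj}. We show that $w=0$, which is a contradiction.

\emph{Step 1: the identity.} Pair the second equation in \eqref{adj} with $P\Xi$, where
\[
\Xi=3sw-bv-2v' .
\]
Note that $Pb=4As-s^2P$ is affine in $P$. Write $\equiv$ for equality up to a total derivative. Using $w'=\lambda v$, $\lambda=2\Re\lambda-\bar\lambda$ and \eqref{div}, we find
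\begin{align*}
P\ip{\lambda w}{\Xi}&=(\Re\lambda)P\big(3s|w|^2-2\ip w{bv+2v'}\big)+Pb\ip w{w'}+2P\ip w{w''},\\
-2A\ip{w'}\Xi&\equiv2(\Re\lambda)Pab|v|^2+4Pa\ip{w'}{v'},\\
-s^{-1}P\ip{w''}\Xi&\equiv(\Re\lambda)P\big(sq|v|^2+\tfrac2s|v'|^2\big)-3P\ip w{w''}-P(4a-s)\ip{w'}{v'},\\
3sP\ip{\cA v}w&\equiv3s(\Re\lambda)P\big(K|v'|^2+\Lambda|v|^2\big)-3sP\ip{w'}{v'},\\
-Pb\ip{\cA v}v&\equiv P\big(b(1+2Kq)+\tfrac32Ks^2q\big)|v'|^2+\tfrac12PbW|v|^2,\\
-2P\ip{\cA v}{v'}&\equiv2KP|v''|^2+P(2f_P+q-7Kq'-Kq^2)|v'|^2+2PW\ip v{v'} .
\end{align*}
The fifth line uses $\cA^\top(Pb)=0$. We add these relations and insert
\[
P|v''|^2\equiv P|v''+lv'|^2+P(l'+ql-l^2)|v'|^2 .
\]
The result is
\begin{equation}\label{identity}
(\Re\lambda)\,\mathcal E+\int\Big(\tfrac12(s^2P'-P'')|w|^2+2KP|v''+lv'|^2+P\mathcal Q\Big)=0,
\end{equation}
where
\begin{align*}
\mathcal E&=\int P\Big(3s|w|^2-2\ip w{bv+2v'}+(2ab+sq+3s\Lambda)|v|^2+\big(\tfrac2s+3sK\big)|v'|^2\Big),\\
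\mathcal Q&=|w'|^2-2s\ip{w'}{v'}+D|v'|^2+2W\ip v{v'}+\tfrac12bW|v|^2 .
\end{align*}

\emph{Step 2: the terms containing $v$.} Complete the square in $w$, and use $P|v'|^2\equiv P|v'+qv|^2+Pq'|v|^2$. This gives
\[
\mathcal E\ge3s\int P\Big(c^2-\frac{u^2}9+2q_0-\frac89q\Big)|v|^2\ge3s\int P\,\frac{h+2q_0}9\,|v|^2\ge0 .
\]
Next, with $\Delta=D-s^2$ and $\ip{w'}v=(\Re\lambda)|v|^2$,
\[
\mathcal Q=\frac{|Dv'+Wv-sw'|^2}D+\frac\Delta D|w'|^2+\frac W{2D}\big(bD-2W+4s\,\Re\lambda\big)|v|^2 .
\]
By \eqref{H2} and \eqref{identity},
\begin{equation}\label{wform}
\int\Big(\tfrac12(s^2P'-P'')|w|^2+P\frac\Delta D|w'|^2\Big)\le0 .
\end{equation}

\emph{Step 3: the terms containing $w$.} Set
\[
t=\frac P{P^+}-1,\qquad \eta(t)=\min\Big\{\frac{t^2}4,\frac13\Big\},\qquad \omega=[P'-s^2P^+\eta]_+,
\]
and add $\frac12(\omega|w|^2)'$ to the integrand in \eqref{wform}. We claim that the new integrand is a positive definite form in $(w,w')$ almost everywhere. This forces $w=0$.

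Where $\omega=0$ we have $P'/(P-P^+)\le s^2\eta/t\le s^2$. So $P''<s^2P'$ by Lemma \ref{lem:mono}, and the claim holds there. Where $\omega>0$ the integrand is
\[
\tfrac12s^2(1-\eta_t)P'|w|^2+\omega\ip w{w'}+P\frac\Delta D|w'|^2 .
\]
By \eqref{q2}, $\omega<(1-\eta)P'$ and $q/s^2<1/(1+t)$. It is thus enough to check that
\[
(1-\eta)^2\Big(\frac q\Delta+\frac1{1+t}\Big)\le2(1-\eta_t).
\]
If $t^2<\frac43$, then $P<\frac{11}5P^+$, so $\Delta\ge q$ by Lemma \ref{lem:D}. The inequality then follows from $(1-t^2/4)(1+t/2)^2\le1+t$. If $t^2>\frac43$, then $\eta_t=0$ and $\Delta\ge q/4$, so the left side is at most $\frac49(4+\frac12)=2$.
\end{proof}

\begin{theorem}[spectral stability]\label{thm:main}
Let $\mu,k>0$, and consider a monotone profile of \eqref{QHD}, that is, one satisfying \eqref{mono}.
\begin{enumerate}
\item[(i)] Let $1\le\gamma\le2$. Whatever its amplitude, the profile is spectrally stable if and only if $|u_+|\le c_+$ and $|u_-|\le c_-$.
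\item[(ii)] Let $\gamma\ge1$ and $P^->0$, and let $I\subset(0,2c_-)$ be compact. There is $\bar\e>0$, independent of $\mu$ and $k$, such that the profile is spectrally stable if $s\in I$ and $P^--P^+<\bar\e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:h}, \ref{lem:W}, \ref{lem:ess} and \ref{lem:energy}.

For (ii), let $\e=P^--P^+\to0$. All the following estimates are uniform in $s\in I$ and $K\le1/(4g)$. We have $a,c\to c_-$, so $h$ and $b$ are bounded below by positive constants, and \eqref{H1} holds. Moreover $g$ is comparable to $\e$, and $f_P$, $q_0$, $q$, $Kq$ and $\nu$ are $O(\e)$ by \eqref{q1} and \eqref{nu}. Hence $K\nu^2=O(\e)$, and \eqref{WY} gives $W=q(G+O(\e))$. Since $D\ge s^2$, condition \eqref{H2} holds for small $\e$, and Lemma \ref{lem:energy} applies.
\end{proof}

\begin{rem}
For fixed $\mu$, $k$ and $s$, weak shocks satisfy \eqref{mono}. So (ii) contains the main theorem of \cite{FPZ} and removes its restriction $s<\frac{\gamma+1}2c_-$. In (i) the amplitude is limited only by the necessary condition $|u_\pm|\le c_\pm$. For $\gamma=1$, this allows $P^-/P^+$ up to $3+2\sqrt2$.
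\end{rem}

\section{Unstable oscillatory shocks}\label{sec:unstable}

In this section $k^2=2$ and primes denote $d/dy$. As $\gamma\to\infty$, the state behind the shock acts as a rigid wall, and the rest of the profile becomes pressureless. One pressureless orbit can be attached to such a wall at any of its maxima. We show that these attachments cannot all be stable.

\subsection{A periodic model problem}
For $R\ge0$ and $\lambda\in\HH$, let $T(\lambda)$ be the transfer matrix from $y=0$ to $y=\pi$ of
\begin{equation}\label{cell}
\xi_1''+\xi_1=\lambda\xi_2,\qquad \xi_2''+\xi_2=-\lambda\xi_1,\qquad \xi_2'(\tfrac\pi2+)-\xi_2'(\tfrac\pi2-)=\frac R\lambda\,\xi_2(\tfrac\pi2),
\end{equation}
with $\xi_1,\xi_2,\xi_1'$ continuous at $\pi/2$. Put
\[
\kappa_\pm^2=1\pm i\lambda,\qquad C_\pm=\cos\pi\kappa_\pm,\qquad S_\pm=\frac{\sin\pi\kappa_\pm}{4\lambda\kappa_\pm}.
\]
For a Floquet solution with multiplier $\zeta$, the values $U_\pm$ of $\xi_1\pm i\xi_2$ at $\pi/2$ satisfy $(X-C_\pm)U_\pm=\pm RS_\pm(U_+-U_-)$, where $X=\frac12(\zeta+\zeta^{-1})$. Hence $T$ has eigenvalues $\zeta_1^{\pm1},\zeta_2^{\pm1}$, corresponding to the roots $X_1,X_2$ of
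\begin{equation}\label{quad}
(X-C_+)(X-C_-)=RS_+(X-C_-)+RS_-(X-C_+).
\end{equation}

Let $\beta=d\xi_1\wedge d\xi_2'$, a two-form on the space $\C^4$ of Cauchy data. Let $\omega_0=1$, and let $\omega_1,\dots,\omega_4$ be the four products $\zeta_1^{\pm1}\zeta_2^{\pm1}$. We call $\lambda$ \emph{regular} if three conditions hold: $T$ has distinct eigenvalues; $\beta$ is nonzero on each of the six pairs of eigenvectors; and all $5\times5$ minors of $(\omega_i^n)_{0\le i\le4,\,0\le n\le8}$ are nonzero.

\begin{lemma}\label{lem:cell}
For small $R>0$:
\begin{enumerate}
\item[(a)] the regular points form a set $\HH'$ whose complement in $\HH$ is closed and discrete;
\item[(b)] $X_1-1$ has a simple zero $\lambda_0\in\HH$, at which $|\zeta_2|>1$;
\item[(c)] the discriminant of \eqref{quad} has a simple zero in $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Regularity is the nonvanishing of finitely many analytic functions on a finite branched cover of $\HH$, and it is an open condition in $(R,\lambda)$. So it suffices to find one regular point for $R=0$. There the eigenvectors have $(\xi_1,\xi_2')=(1,\pm\kappa_+)$ and $(1,\pm\kappa_-)$, so $\beta$ is nonzero on each pair. Along $\lambda=te^{i\pi/4}$ we have $|\Im\kappa_+|\sim\sqrt t\sin\frac{3\pi}8$ and $|\Im\kappa_-|\sim\sqrt t\sin\frac\pi8$. The ratios of consecutive moduli of the $\omega_i$ therefore tend to infinity, and one term dominates each minor.

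(b) With $X=1$, equation \eqref{quad} becomes $4\lambda/R=\sum_\pm\kappa_\pm^{-1}\cot(\pi\kappa_\pm/2)$. Near $\lambda=3i$, where $\kappa_-=2$, this reads
\[
\kappa_-\tan\frac{\pi\kappa_-}2=\frac R{4\lambda}+O(R^2).
\]
The implicit function theorem gives a simple root $\lambda_0=3i+\frac R{3\pi}+O(R^2)$, which lies in $\HH$. There $X_2$ is close to $\cosh(\pi\sqrt2)$.

(c) The discriminant is the product of the two functions
\[
C_+-C_-+R\big(S_+-S_-\pm2i\sqrt{S_+S_-}\big).
\]
At $\lambda=4\sqrt3$ we have $\kappa_\pm=2\pm i\sqrt3$, so $C_+-C_-$ has a simple zero and $S_+S_-\ne0$. For small $R>0$ the two factors have distinct simple zeros nearby.
\end{proof}

We fix such an $R$. Let $\mathbb G$ be the Grassmannian of planes in $\C^4$, viewed as the quadric of decomposable bivectors in $\mathbb P^5$. We use two classical facts.
\begin{itemize}
\item (Zalcman's lemma \cite{Za,AK}.) If holomorphic maps $\Phi_j$ from a plane domain to a compact complex manifold do not form a normal family, then along a subsequence $\Phi_j(\lambda_j+r_j\,\cdot)$ converges locally uniformly to a nonconstant entire curve. Here $r_j\to0$ and $\lambda_j$ converges in the domain.
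\item (Dufresnoy's theorem \cite{Du}; see also \cite[Theorem 1]{Er}.) An entire curve in $\mathbb P^d$ which omits $2d+1$ hyperplanes in general position is constant.
\end{itemize}
The second fact remains true if each hyperplane is either omitted or contains the curve: restrict to the intersection of those that contain it.

\begin{lemma}\label{lem:normal}
Let $\Phi_j:\HH\to\mathbb G$ be holomorphic. For each $n\in\mathbb Z$ and all large $j$, let $\beta_{j,n}$ be a two-form depending holomorphically on $\lambda$, with $\beta_{j,n}\to\beta\circ T^n$ locally uniformly in $\HH$ as $j\to\infty$. Then $\beta_{j,n}(\Phi_j)$ has a zero in $\HH$ for some $j$ and $n$.
\end{lemma}

\begin{proof}
Suppose not. At a regular point, expand a bivector $\Phi$ in terms of the eigenvectors $e_1^\pm,e_2^\pm$ of $T$. This gives
\[
\beta(T^n\Phi)=\sum_{i=0}^4d_i(\Phi)\,\omega_i^n .
\]
The common kernel of the linear forms $d_i$ is spanned by a combination of $e_1^+\wedge e_1^-$ and $e_2^+\wedge e_2^-$ with both coefficients nonzero. This bivector is not decomposable. So $[d_0:\dots:d_4]$ is a holomorphic map $\mathbb G\to\mathbb P^4$, at most two-to-one. The equations $\beta(T^n\Phi)=0$, $0\le n\le8$, define nine hyperplanes of $\mathbb P^4$ in general position.

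By Hurwitz's theorem, the image of any Zalcman limit of $(\Phi_j)$ at a regular point omits, or lies in, each of these hyperplanes. Such a limit is therefore constant. Hence $(\Phi_j)$ is normal on $\HH'$, and a subsequence converges to a holomorphic map $\Phi:\HH'\to\mathbb G$. For each $n\in\mathbb Z$, $\beta(T^n\Phi)$ either has no zeros or vanishes identically.

Let $\Omega\subset\HH'$ be a small punctured disc around $\lambda_0$. Normalize the bivector $\Phi$ on $\Omega$ by making one of the functions $\beta(T^n\Phi)$ equal to $1$. Continuation around $\lambda_0$ exchanges $\zeta_1$ and $\zeta_1^{-1}$, hence also the coefficients $d_i$ of $(\zeta_1\zeta_2)^n$ and $(\zeta_1^{-1}\zeta_2)^n$. If these do not both vanish identically, then on a dense subset of $\Omega$
\[
\frac1n\log|\beta(T^n\Phi)|-\log|\zeta_2|\longrightarrow\big|\log|\zeta_1|\big|\qquad(n\to+\infty).
\]
For large $n$ the functions on the left are harmonic and locally uniformly bounded above. By Harnack's inequality, $|\log|\zeta_1||$ is harmonic in $\Omega$. But it is nonnegative, nonconstant, and zero on the arc where $X_1\in(-1,1)$. This contradicts the minimum principle.

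Thus those two coefficients vanish, and letting $n\to-\infty$ shows that $d_1,\dots,d_4$ all vanish. Being decomposable, $\Phi$ is a multiple of $e_1^+\wedge e_1^-$ or of $e_2^+\wedge e_2^-$. So the plane $\Phi$ is $T$-invariant with $\det T|_\Phi=1$ on $\Omega$, and by analytic continuation on $\HH'$. Then $\frac12\operatorname{tr}T|_\Phi$ is a single-valued root of \eqref{quad} on $\HH'$, contrary to Lemma \ref{lem:cell}(c).
\end{proof}

\subsection{Pressureless profiles}
For small $\e>0$, take $p=0$ and
\begin{equation}\label{param}
A=2\e,\qquad P^+=2\e^2,\qquad s=\frac1\e,\qquad \mu=\frac{R\e^3}\pi .
\end{equation}
Then $f$ becomes $f_\infty(P)=4\e^2/P-2$, and $u_+=c_+=0$. Let $P$ solve \eqref{profile} with $P(0)=1$ and $P'(0)=0$. The energy $\frac12(P'/P)^2+2\e^2/P^2-2/P$ is negative at $y=0$ and nonincreasing, so $P\to P^+$ as $y\to+\infty$. By the proof of Lemma \ref{lem:ess}, the solutions of $\cT(\lambda)\phi=0$ that decay at $+\infty$ form a plane, which depends holomorphically on $\lambda\in\HH$.

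\begin{lemma}\label{lem:wall}
There are arbitrarily small $\e>0$ with the following property. For some $\lambda_*\in\HH$ and some local maximum $y_*$ of $P$ with $P(y_*)>P^+$, the equation $\cT(\lambda_*)\phi=0$ has a nonzero solution which decays at $+\infty$ and satisfies $\phi(y_*)=\phi'(y_*)=0$.
\end{lemma}

\begin{proof}
We let $\e\to0$ on a fixed bounded interval containing $0$.

\emph{The orbit.} Put $\Psi=\sqrt Pe^{i\theta}$, where $\theta'=-a/2=-\e/P$ and $\theta(0)=0$. Then $\Psi(0)=1$, $\Psi'(0)=-i\e$ and $\Im(\bar\Psi\Psi')=-\e$. By \eqref{profile},
\[
\Psi''=\mathcal V\Psi,\qquad \mathcal V'=-\frac{\mu sP''}{2P},\qquad \mathcal V(0)=-1+\e^2,
\]
with $\mathcal V$ real. As long as $|\mathcal V|\le2$, the functions $\Psi,\Psi',P''$ are bounded and $P\ge\e^2/C$. By Sturm comparison $\Re\Psi$ has a bounded number of zeros, so the variation of $\theta$ is bounded. Hence $\mu s/P=O(\e)$ in $L^1$. A continuity argument gives $\mathcal V=-1+O(\e)$, and $\Psi\to\cos y$ in $C^2$.

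In particular, $P$ has local maxima $y_n\to n\pi$ with $P(y_n)\to1$. Near a zero $\bar y$ of $\Re\Psi$, in the variable $t=(y-\bar y)/\e$,
\begin{equation}\label{node}
\Psi/\e\to\pm(t+i),\qquad \Psi'\to\pm1,\qquad P''\to2,\qquad P\ge\e^2(1+t^2)/C .
\end{equation}

\emph{The linearized equation.} First take $\lambda$ and $\phi$ real. The perturbations of density and velocity are $\tilde\rho=-\phi'/\lambda$ and $\tilde u=(\phi+a\tilde\rho)/P$. Define
\[
N=\Big(\frac{\tilde\rho}{2P}\Big)'+\frac i2\tilde u,\qquad Z=\frac{i(\Psi^2N)'}{\lambda\Psi^2},\qquad U=\Psi Z,\qquad U_1=\Psi'Z+\Psi N .
\]
The linearized mass equation says that $\Re Z=\tilde\rho/(2P)$. The linearized velocity equation says that $\lambda\tilde u=2\lambda\,\Im Z'+F$, where
\[
F=\frac{\mu(s\tilde\rho''-\lambda\tilde\rho')}P-\frac{\mu sP''\tilde\rho}{P^2}.
\]
Consequently,
\begin{gather}
U'=U_1-\frac{i\Psi F}{2\lambda},\qquad U_1'=(\mathcal V-i\lambda)U-\frac{i\Psi'F}{2\lambda},\label{Usys}\\
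\tilde\rho=2\Re(\bar\Psi U),\qquad \phi=2\Im(\bar U\Psi'+\bar\Psi U_1).\label{recover}
\end{gather}
When $\tilde\rho$ is differentiated once or twice using \eqref{Usys}, the terms containing $F$ cancel. So $\tilde\rho'$ and $\tilde\rho''$ are bounded linear forms in $(U,U_1)$. Thus \eqref{Usys} is a closed system for the four real components of $(U,U_1)$, equivalent to $\cT(\lambda)\phi=0$. Written in these components, all the formulas are polynomial in $\lambda^{\pm1}$, and they extend to $\lambda\in\HH$.

\emph{The limit.} Up to coefficients that are $O(\e)$ in $L^1$, system \eqref{Usys} is
\[
U'=U_1,\qquad U_1'=-(1+i\lambda)U+\frac{i\mu s\,\Psi'P''}{\lambda P^2}\,\Re(\bar\Psi U).
\]
By \eqref{node}, the coefficient in the last term is bounded in $L^1$ and concentrates at the points $\frac\pi2+n\pi$. Gronwall's inequality bounds $(U,U_1)$ in terms of its initial value, so $U$ converges uniformly along subsequences to some $\xi_1+i\xi_2$. By dominated convergence, the limit of $U_1$ jumps at each of those points by
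\[
\frac{2iR}{\pi\lambda}\int\frac{t\xi_1+\xi_2}{(1+t^2)^2}\,dt=\frac{iR}\lambda\,\xi_2 .
\]
The limit problem is therefore \eqref{cell}. So the transfer matrix from $0$ to $y_n$ tends to $T^n$, locally uniformly in $\lambda$.

By \eqref{recover}, the two-form $\frac14d\tilde\rho\wedge d\phi$ at $y_n$, pulled back to $y=0$, tends to $\beta\circ T^n$. Apply Lemma \ref{lem:normal} to these forms and to the planes of decaying solutions, along any sequence $\e_j\to0$.
\end{proof}

\subsection{Restoring the pressure}

\begin{theorem}[spectral instability]\label{thm:unstable}
There are $\mu,k,s>0$, $r>1$ and $\gamma_0$ with the following property. For every $\gamma\ge\gamma_0$, system \eqref{QHD} has an oscillatory Lax shock profile with speed $s$, density ratio $P^-/P^+=r$ and strictly subsonic end states, for which $\cL$ has an eigenvalue with positive real part. The fluid ahead of the shock is at rest.
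\end{theorem}

\begin{proof}
Fix $\e,y_*,\lambda_*$ as in Lemma \ref{lem:wall}, and keep the parameters \eqref{param}. Translate $y_*$ to $0$, call the resulting orbit $P_\infty$, and put $P^-=P_\infty(0)$. Take $p_\gamma(\rho)=\varpi_\gamma(\rho/P^-)^\gamma$, with $\varpi_\gamma$ determined by $f(P^-)=0$. Then $\varpi_\gamma\to-f_\infty(P^-)>0$. Multiplying $(\rho,m)$ by a constant turns $p_\gamma$ into $\rho^\gamma$ without changing velocities, density ratios or spectra. So we may work with $p_\gamma$.

We have $u_+=0$, while $u_-$ is independent of $\gamma$ and $c_-^2=\gamma\varpi_\gamma/P^-$. Thus both end states are strictly subsonic for large $\gamma$. Also $g\to\e^{-2}$, so \eqref{mono} fails when $\e$ is small.

\emph{The profiles.} Translate the profile $P_\gamma$ so that $y=0$ is the first point at which $p_\gamma(P_\gamma)=\varpi_\gamma/2$. Then $P_\gamma(0)\to P^-$, and
\begin{equation}\label{stiff}
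c^2\ge\gamma/C\qquad\text{on }(-\infty,0].
\end{equation}
Since the energy \eqref{mech} is negative, $P_\gamma$, $1/P_\gamma$ and $P_\gamma'$ are uniformly bounded, and $P_\gamma'(0)\to0$. We have $f\le-1/C$ on an interval of fixed length below $P_\gamma(0)$. So \eqref{profile} gives $P_\gamma(y)\le P^--y^2/C$ on a fixed interval $[0,y_0]$. Beyond it the energy is at most $-1/C$, which keeps $P_\gamma$ away from $P^-$.

Therefore the pressure terms tend to zero uniformly on $[y,\infty)$ for each $y>0$. As $P^+$ is a sink, $P_\gamma\to P_\infty$ in $C^1([0,\infty))$. By roughness of exponential dichotomies, the planes of solutions decaying at $+\infty$, evaluated at $y_0$, converge to the pressureless ones, locally uniformly in $\lambda\in\HH$.

\emph{The solutions decaying at $-\infty$.} Let $\phi$ be such a solution, with $\lambda$ in a compact subset of $\HH$ and with $(\phi,\phi',\phi'',\cM\phi')(y_0)$ of norm one. Multiply $\cT(\lambda)\phi=0$ by $\bar\phi/\lambda$, integrate over $(-\infty,y_0)$, and take real parts. Young's inequality gives
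\[
\int_{-\infty}^{y_0}\big(|\phi|^2+c^2|\phi'|^2+|\phi''|^2\big)\le C+C\int_{-\infty}^{y_0}|\phi'|^2,
\]
with $C$ independent of $\gamma$ and $y_0$. For large $\gamma$ and small fixed $y_0$, the last integral is absorbed using \eqref{stiff} and $\int_0^{y_0}|\phi'|^2\le2y_0+y_0^2\int_0^{y_0}|\phi''|^2$.

Thus $\phi$ is bounded in $H^2(-\infty,y_0)$, and $\|\phi'\|_{L^2(-\infty,0)}\to0$. By interpolation, $\phi(0)\to0$ and $\phi'(0)\to0$. Hence the plane of these solutions converges at $y_0$, locally uniformly in $\lambda$, to the plane of pressureless solutions with $\phi(0)=\phi'(0)=0$.

\emph{Conclusion.} The two limiting planes intersect nontrivially at $\lambda_*$. They do not for large real $\lambda$, because testing the pressureless equation with $\bar\phi$ on $(0,\infty)$ gives
\[
\lambda^2\|\phi\|^2+\mu\lambda\|\phi'\|^2+\tfrac12\|\phi''\|^2\le C\lambda\|\phi\|^2+C\|\phi'\|^2 .
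\]
So the determinant of local holomorphic bases of these planes has an isolated zero at $\lambda_*$. By Hurwitz's theorem, for all large $\gamma$ the two decaying planes of $P_\gamma$ intersect at some $\lambda_\gamma\to\lambda_*$. This $\lambda_\gamma$ is an eigenvalue of $\cL$ in $\HH$.
\end{proof}

\section{Discussion and open problems}

For $1\le\gamma\le2$, Theorem \ref{thm:main} settles the spectral stability of all monotone shock profiles: only the essential spectrum can destabilize them. Theorem \ref{thm:unstable} shows that this description cannot hold for all profiles and all $\gamma$.

Two ranges remain undecided. The first is that of strong monotone shocks with $\gamma>2$, where Lemma \ref{lem:energy} is still valid but its hypotheses can fail. The second is that of oscillatory shocks with moderate $\gamma$, since our argument gives no value for $\gamma_0$. The unstable profiles constructed here are weakly viscous and pass close to vacuum. We do not claim that they satisfy the lower bound on the viscosity used in the existence theory of \cite{LMZa}, and they do not conflict with the computations in \cite{LMZb}. Nonlinear stability is not addressed in this paper.

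\end{document}
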